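\documentclass{amsart}

\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{CorB}{Corollary B}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}

\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\demA}{\noindent {\bf Proof of Theorem A. }}
\newcommand{\demB}{\noindent {\bf Proof of Corollary B. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

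\begin{document}

\title{Riesz-Schur transforms by spectral truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the dimension-free estimates for Riesz-Schur transforms due to Gonz\'alez-P\'erez, Parcet, P\'erez-Garc\'ia and Ricard. It rests on one application of Banach's fixed point theorem in $L_2$. Noncommutative Khintchine inequalities, bounds for the triangular projection and interpolation theorems are not used. The argument also yields the constant $4\max\{p-1,\frac{1}{p-1}\}$, whose order is optimal at both ends of the scale.
\end{abstract}

\maketitle

\addtolength{\parskip}{+1ex}

\section*{\bf \large Introduction}

The $L_p$-norm of the vector Riesz transform $\nabla(-\Delta)^{-1/2}$ on $\R^n$ is bounded independently of $n$, by the work of Gundy-Varopoulos and Stein \cite{GV,S}. Pisier's analytic approach to the gaussian case \cite{P0} was later adapted to discrete abelian groups by Lust-Piquard \cite{LP3}, to group von Neumann algebras by Junge, Mei and Parcet \cite{JMP}, and to Schur multipliers by Arhancet and Kriegler \cite{AK}. In \cite{GPPR}, Gonz\'alez-P\'erez, Parcet, P\'erez-Garc\'ia and Ricard isolated a matrix inequality which implies the Euclidean estimates and those for amenable groups by transference. They also derived from it the criteria for Schur multipliers in \cite{CLM,CGPT,PS}. The purpose of this paper is to prove that inequality from first principles.

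Let $(\M,\tau)$ be a semifinite von Neumann algebra and let $(u_j)_{j\in\Gamma}$ be vectors in a Hilbert space $\Hil$, indexed by an arbitrary set. For a matrix $x=\sum_{j,k}x_{jk}\otimes e_{jk}$ with entries in $L_p(\M)$, the Riesz-Schur transform and the diagonal part of $x$ are
$$\RS x=\sum_{u_j\neq u_k}x_{jk}\otimes e_{jk}\otimes\frac{u_j-u_k}{\|u_j-u_k\|}\qquad\mbox{and}\qquad x_{\rm diag}=\sum_{u_j=u_k}x_{jk}\otimes e_{jk}.$$
The size of $\RS x$ is measured in the row/column norm $RC_p$, recalled in Section \ref{S1}.

\begin{TheoA}
Let $1<p<\infty$ and $K_p=4\max\{p-1,\frac1{p-1}\}$. Then every $x$ in $L_p(\M\bar\otimes\B(\ell_2(\Gamma)))$ satisfies
\begin{equation}\label{RS1}\tag{RS$_1$}
\|\RS x\|_{RC_p}\le K_p\|x\|_p,
\end{equation}
\begin{equation}\label{RS2}\tag{RS$_2$}
\|x\|_p\le\|x_{\rm diag}\|_p+K_p\|\RS x\|_{RC_p}.
\end{equation}
\end{TheoA}

This is \cite[Theorem A]{GPPR} with better constants. There, up to absolute factors, \eqref{RS1} holds with $c_p=\max\{p,(\frac p{p-1})^{3/2}\}$ and \eqref{RS2} with $c_{p'}$, where $p'=\frac p{p-1}$. We have $K_p\le4\min\{c_p,c_{p'}\}$, and the order of $K_p$ cannot be lowered, see Remark \ref{RemSharp}.

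The proof in \cite{GPPR} expresses $\RS$ as the gaussian projection of a random triangular truncation. It is brief once two substantial theorems are granted, each with its sharp dependence on $p$: the complete $S_p$-boundedness of the triangular projection and the noncommutative Khintchine inequalities \cite{LP0,LPP}. We use neither of them, and the first comes out as the case $\dim\Hil=1$. Besides functional calculus, H\"older's inequality and duality, we only need Banach's fixed point theorem and the Fourier transform of the Poisson kernel. All the estimates take place in $L_1$, $L_2$ and $L_\infty$, and the exponent enters through one scalar integral at the end.

The idea is the following. Up to an approximation, $\RS$ is a commutator composed with $(\mathrm{id}-P)^{-1}$, where $P$ is an average of unitary conjugations. Given the operator $y$ to be estimated and $\lambda>0$, a fixed point argument gives
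\begin{equation}\label{Dec}\tag{D}
y=h+(v-Pv),\qquad\|h\|_\infty\le\lambda,
\end{equation}
where the left and right supports $\ell,r$ of $v$ have small trace. Every commutator with $v$ vanishes on the corner $(1-\ell)\,\cdot\,(1-r)$. Therefore the part of $y$ above height $\lambda$ is controlled in $L_2$ by the data outside that corner. The projection $r$ produces the column norm and $\ell$ produces the row norm.

For functions, decompositions like \eqref{Dec} go back to Br\'ezis and Strauss \cite{BS} and also appear as divisible sandpiles \cite{LePe}. Their use for Riesz transforms, together with the locality of the gradient, is due to Ouyang, Spector and Stockdale \cite{OSS}, who obtained the dimension-free weak type $(1,1)$ inequality in $\R^n$. Their work is the closest antecedent of our method. It was extended to general semigroups on measure spaces in \cite{BHV,CJLL,O}, and \cite{BHV} constructs the decomposition from a fixed point involving the scalar version of the map $E_\lambda$ below. What we add is an operator form of \eqref{Dec}, and its application to the output of the transform rather than to the input. This gives a level set inequality in the style of Stampacchia \cite{St} and Burkholder-Gundy \cite{BG}, which leads directly to the $L_p$-bounds for both $\RS$ and its adjoint. Discarding projections of small trace on both sides is a familiar device in noncommutative weak type estimates; see \cite{T} for a recent use with Schur multipliers.

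The new constants carry over to the applications. For instance, the exponent $\frac52$ in \cite[Theorem B1 i)]{GPPR} drops to $2$.

\begin{CorB}
Let $u_j,u_j',w_j,w_j'\in\Hil$ for $j\in\Gamma$ and let $\Lambda$ be a contraction on $\Hil$. With the convention $\frac00=0$, the Schur multiplier $S_M$ with symbol
$$M(j,k)=\Big\la\frac{u_j+u_k'}{\|u_j+u_k'\|},\Lambda\Big(\frac{w_j+w_k'}{\|w_j+w_k'\|}\Big)\Big\ra$$
has completely bounded norm at most $K_p^2$ on $S_p(\Gamma)$ for $1<p<\infty$.
\end{CorB}

\section{\bf \large Noncommutative $L_p$-spaces}\label{S1}

In this section $(\N,\tau)$ is any semifinite von Neumann algebra and $L_p=L_p(\N)$. Our reference for these spaces is \cite{PX}. We write $\la x,y\ra=\tau(x^*y)$, and $e^\perp=1-e$ for a projection $e$. All scalar products are antilinear in the first variable.

\subsection{Row and column norms}

Given $g=(g_1,\ldots,g_d)$ in $L_p$, put
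$$|g|_{\rm c}=\Big(\sum_mg_m^*g_m\Big)^{\frac12}\qquad\mbox{and}\qquad|g|_{\rm r}=\Big(\sum_mg_mg_m^*\Big)^{\frac12},$$
and define
$$\|g\|_{RC_p}=\begin{cases}\max\big\{\big\||g|_{\rm c}\big\|_p,\big\||g|_{\rm r}\big\|_p\big\}&\mbox{if }p\ge2,\\[3pt] \displaystyle\inf_{g=g'+g''}\big\||g'|_{\rm c}\big\|_p+\big\||g''|_{\rm r}\big\|_p&\mbox{if }p\le2.\end{cases}$$
For $1<p<\infty$, the norms $RC_p$ and $RC_{p'}$ are isometrically dual to each other under the bracket $\sum_m\la f_m,g_m\ra$. Contractive scalar matrices acting on the index $m$ are contractions for these norms. In particular, if $(\xi_m)$ is orthonormal in $\Hil$, we may give the tensor $\sum_mg_m\otimes\xi_m$ the norm $\|g\|_{RC_p}$ without ambiguity. The completion of $L_p\otimes\Hil$ is then the space $RC_p$ of \cite{GPPR}.

\subsection{Spectral truncations}

Let $z\in L_2$ have polar decomposition $z=U|z|$. Given $\lambda>0$, we split $z=T_\lambda z+E_\lambda z$ into its truncation and its excess
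$$T_\lambda z=U\min\{|z|,\lambda\},\qquad E_\lambda z=U(|z|-\lambda)_+,$$
and we set $F_z(\lambda)=\|E_\lambda z\|_2$. Note that $\|T_\lambda z\|_\infty\le\lambda$. The following facts are standard.

\begin{lemma}\label{LemTrunc}
Let $z,z'\in L_2$ and $\lambda>0$.
\begin{itemize}
\item[i)] $E_\lambda z\in L_1$ and $\la T_\lambda z,E_\lambda z\ra=\lambda\|E_\lambda z\|_1$.
\item[ii)] $F_z(\lambda)\le\|z-h\|_2$ for every $h\in L_2$ with $\|h\|_\infty\le\lambda$.
\item[iii)] $\|E_\lambda z-E_\lambda z'\|_2\le\|z-z'\|_2$.
\item[iv)] If $q>2$, $K>0$ and $B_q=\int_0^1(1-s)^2s^{q-3}\,ds$, then
$$\int_0^\infty F_z(Ks)^2\,s^{q-3}\,ds=B_qK^{2-q}\|z\|_q^q.$$
\end{itemize}
\end{lemma}

\dem The projection $1_{(\lambda,\infty)}(|z|)$ has finite trace by Chebyshev's inequality, so i) follows by functional calculus. By i) and H\"older's inequality, every $h$ as in ii) satisfies
$$\re\la T_\lambda z-h,E_\lambda z\ra\ge0.$$
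Since $z-h=E_\lambda z+(T_\lambda z-h)$, this gives ii). Adding the same inequality for the pairs $(z,T_\lambda z')$ and $(z',T_\lambda z)$, we get $\re\la T_\lambda z-T_\lambda z',E_\lambda z-E_\lambda z'\ra\ge0$, which gives iii). Finally, iv) follows from Fubini's theorem and $\int_0^\infty(t-Ks)_+^2s^{q-3}ds=B_qK^{2-q}t^q$ for $t\ge0$. \fin

\section{\bf \large Square function estimates}\label{S2}

Until the proof of Theorem A, we assume that $\Gamma=\{1,\ldots,n\}$, $\Hil=\C^d$ and $\|u_j-u_k\|\le1$ for all $j,k$. We write $u_j(m)$ for the coordinates of $u_j$. The algebra is $\N=\M\otimes M_n$, and its trace is still denoted by $\tau$.

\subsection{A fixed point lemma}

Fix $\varepsilon>0$. Let $P,R_1,\ldots,R_d$ be the Schur multipliers on $\N$ with symbols
$$P(j,k)=e^{-\varepsilon\|u_j-u_k\|-\varepsilon^2},\qquad R_m(j,k)=\frac{1-e^{-\varepsilon}}{1-P(j,k)}\big(u_j(m)-u_k(m)\big).$$
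As $\varepsilon\to0$, the vector $(R_m(j,k))_m$ tends to the symbol of $\RS$, also when $u_j=u_k$. We need three properties of these maps. The first is
\begin{equation}\label{EqP}
\|Pv\|_2\le e^{-\varepsilon^2}\|v\|_2\qquad\mbox{and}\qquad\|Pv\|_1\le\|v\|_1.
\end{equation}
The $L_2$-bound is read off the symbol. For the other one, recall that the Poisson kernel on $\R^{2d}=\C^d$ is a probability measure $\nu$ with $\int e^{\ii\re\la\omega,\xi\ra}d\nu(\omega)=e^{-\varepsilon\|\xi\|}$ \cite[Chapter I]{SW}. Hence $Pv=e^{-\varepsilon^2}\int V_\omega vV_\omega^*\,d\nu(\omega)$, where $V_\omega$ is the diagonal unitary with entries $e^{\ii\re\la\omega,u_j\ra}$.

Secondly, $1-e^{-\varepsilon t}\ge(1-e^{-\varepsilon})t$ for $0\le t\le1$ by concavity, so $\sum_m|R_m(j,k)|^2\le1$. Arguing entry by entry, we obtain
\begin{equation}\label{EqL2}
\sum_m\|R_mx\|_2^2\le\|x\|_2^2\qquad\mbox{and}\qquad\Big\|\sum_mR_mg_m\Big\|_2^2\le\sum_m\|g_m\|_2^2.
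\end{equation}
Thirdly, the $L_2$-adjoint $R_m^*$ has the conjugate symbol. If $D_m$ is the diagonal matrix with entries $(1-e^{-\varepsilon})\overline{u_j(m)}$, it follows that
\begin{equation}\label{EqComm}
R_m^*(v-Pv)=D_mv-vD_m.
\end{equation}

\begin{lemma}\label{LemKey}
Let $y\in L_2(\N)$ and $\kappa,\delta>0$. There are projections $\ell,r\in\N$ with a common finite trace $t$ such that $\delta\sqrt t\le F_y(\kappa)$ and
$$F_y(\kappa+\delta)\le\Big\|y-\sum_mR_m\big(\ell^\perp g_mr^\perp\big)\Big\|_2\quad\mbox{for all}\quad g_1,\ldots,g_d\in L_2(\N).$$
\end{lemma}

\dem Let $\lambda=\kappa+\delta$. By \eqref{EqP} and Lemma \ref{LemTrunc} iii), the map $v\mapsto E_\lambda(y+Pv)$ is a strict contraction on $L_2$. Let $v$ be its fixed point and put
$$z=y+Pv=U|z|,\qquad h=T_\lambda z,\qquad b=v-Pv.$$
Then $z=h+v$, that is, $y=h+b$. Consider $r=1_{(\lambda,\infty)}(|z|)$, the partial isometry $a=Ur$ and $\ell=aa^*$. The projections $\ell,r$ have the same finite trace $t=\|a\|_1=\|a\|_2^2$, and $v=\ell vr$. Moreover, $v=E_\lambda z\in L_1$ and
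$$\la a,h\ra=\lambda t,\qquad\la a,v\ra=\|v\|_1,\qquad\la h,v\ra=\lambda\|v\|_1.$$
Since $\|a\|_\infty\le1$, $\|h\|_\infty\le\lambda$ and $\|Pv\|_1\le\|v\|_1$, the last two identities imply
$$\re\la a,b\ra\ge0\qquad\mbox{and}\qquad\re\la h,b\ra\ge0.$$
We now pair the equation $y=h+b$ with $a$ and with $b$. The first pairing gives
$$\lambda t\le\re\la a,y\ra=\re\la a,T_\kappa y\ra+\re\la a,E_\kappa y\ra\le\kappa t+\sqrt t\,F_y(\kappa),$$
so $\delta\sqrt t\le F_y(\kappa)$. The second gives $\|b\|_2^2\le\re\la y,b\ra$. As $vr^\perp=\ell^\perp v=0$, we deduce from \eqref{EqComm} that
$$\big\la R_m(\ell^\perp g_mr^\perp),b\big\ra=\big\la g_m,\ell^\perp(D_mv-vD_m)r^\perp\big\ra=0.$$
Thus $\|b\|_2^2\le\re\la y-\sum_mR_m(\ell^\perp g_mr^\perp),b\ra$. The assertion follows from Cauchy-Schwarz, because $F_y(\lambda)\le\|y-h\|_2=\|b\|_2$ by Lemma \ref{LemTrunc} ii). \fin

\subsection{Riesz-Schur transforms and their adjoints}

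Both of the estimates we need come from Lemma \ref{LemKey}, through the same level set inequality.

\begin{proposition}\label{PropMain}
Let $2\le q<\infty$. Then, for $x,g_1,\ldots,g_d\in L_q(\N)$,
\begin{itemize}
\item[i)] $\displaystyle\Big\|\sum_mR_mg_m\Big\|_q\le4(q-1)\|g\|_{RC_q}$,
\item[ii)] $\displaystyle\Big\|\Big(\sum_m|R_mx|^2\Big)^{\frac12}\Big\|_q\le4(q-1)\|x\|_q$.
\end{itemize}
\end{proposition}

\dem By \eqref{EqL2} we may assume $q>2$. Since $n$ is finite, each $R_m$ is bounded on $L_q$, so we may also assume that the data lie in $L_2\cap L_q$. In each case we shall choose $y,\alpha,\beta\in L_2\cap L_q$ so that $\|y\|_q$ is the left-hand side, $N=\max\{\|\alpha\|_q,\|\beta\|_q\}$ is the norm on the right-hand side, and
\begin{equation}\label{EqLevel}
F_y(\kappa+4s)\le\tfrac12F_y(\kappa)+F_\alpha(s)+F_\beta(s)\quad\mbox{for all}\quad\kappa,s>0.
\end{equation}
Given $y$, $\kappa$ and $s$, let $\ell,r,t$ be provided by Lemma \ref{LemKey} with $\delta=4s$. Then $2s\sqrt t\le\frac12F_y(\kappa)$. So it suffices to bound the right-hand side in that lemma by $F_\alpha(s)+F_\beta(s)+2s\sqrt t$ for a suitable $g$. We use the identity
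$$g_m-\ell^\perp g_mr^\perp=g_mr+\ell g_mr^\perp.$$

For i), take $y=\sum_mR_mg_m$, $\alpha=|g|_{\rm c}$ and $\beta=|g|_{\rm r}$. By \eqref{EqL2},
\begin{align*}
\Big\|y-\sum_mR_m(\ell^\perp g_mr^\perp)\Big\|_2&\le\Big(\sum_m\|g_mr\|_2^2\Big)^{\frac12}+\Big(\sum_m\|\ell g_m\|_2^2\Big)^{\frac12}\\
&=\|\alpha r\|_2+\|\beta\ell\|_2\ \le\ F_\alpha(s)+F_\beta(s)+2s\sqrt t,
\end{align*}
where the last step splits $\alpha$ and $\beta$ into their truncation and excess at height $s$.

For ii), we work with $M_d\otimes\M$ in place of $\M$ and identify $x$ with $e_{11}\otimes x$. Let $\theta_m=e_{m1}\otimes1\in M_d\otimes\N$ and define
$$\mathbf Rz=\sum_mR_m(\theta_mz)=\sum_m\theta_mR_mz.$$
We have $\theta_m^*\theta_{m'}=0$ for $m\neq m'$, so $\mathbf R$ is a contraction on $L_2$ by \eqref{EqL2}. Take $y=\mathbf Rx$, $\alpha=x$ and $\beta=0$, and note that $|y|^2=\sum_m|R_mx|^2$. With $g_m=\theta_mT_sx$ we get
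$$y-\sum_mR_m(\ell^\perp g_mr^\perp)=\mathbf R(E_sx)+\mathbf R\big((T_sx)r\big)+\sum_mR_m(\ell g_mr^\perp).$$
The first two terms have $L_2$-norms at most $F_x(s)$ and $s\sqrt t$. By \eqref{EqL2} and $\sum_m\theta_m\theta_m^*=1$, the squared norm of the third is at most $s^2\sum_m\|\ell\theta_m\|_2^2=s^2t$. This proves \eqref{EqLevel} in both cases.

It remains to integrate. Put $K=4(q-1)$ and $\kappa=Ks$ in \eqref{EqLevel}, and take norms in $L_2(\R_+,s^{q-3}ds)$. After cancelling $\sqrt{B_q}$, Lemma \ref{LemTrunc} iv) yields
$$(K+4)^{1-\frac q2}\|y\|_q^{\frac q2}\le\tfrac12K^{1-\frac q2}\|y\|_q^{\frac q2}+2N^{\frac q2}.$$
By convexity, $(1+\frac4K)^{1-\frac q2}\ge1-\frac{2(q-2)}K=\frac12+\frac2K$. Since $\|y\|_q$ is finite, we conclude that $2K^{-q/2}\|y\|_q^{q/2}\le2N^{q/2}$, which is $\|y\|_q\le KN$. \fin

\demA Suppose first that $\Gamma$ is finite. We may replace $\Hil$ by the span of the $u_j$, and $\RS$ does not change when these vectors are dilated. Hence the assumptions of this section are no restriction. Let $\RS_1,\ldots,\RS_d$ be the coordinates of $\RS$. Letting $\varepsilon\to0$, Proposition \ref{PropMain} holds for the maps $\RS_m$. It also holds for their adjoints $\RS_m^*$, which are the coordinates of the transform associated with $(\overline{u_j})_{j\in\Gamma}$. The identity $(\RS_mx)^*=-\RS_m^*(x^*)$ turns the column estimate for $\RS_m^*$ into the row estimate for $\RS_m$. Thus, for $p\ge2$,
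\begin{equation}\label{EqBoth}
\big\|(\RS_mx)_m\big\|_{RC_p}\le K_p\|x\|_p\qquad\mbox{and}\qquad\Big\|\sum_m\RS_m^*g_m\Big\|_p\le K_p\|g\|_{RC_p}.
\end{equation}
These two maps are adjoint to each other and $K_p=K_{p'}$, so \eqref{EqBoth} holds for all $1<p<\infty$ by duality. The first inequality is \eqref{RS1}. The second one gives \eqref{RS2}, since $x=x_{\rm diag}+\sum_m\RS_m^*\RS_mx$.

For general $\Gamma$, finitely supported matrices are dense in $L_p(\M\bar\otimes\B(\ell_2(\Gamma)))$. By \eqref{RS1}, $\RS$ extends continuously from them and still acts entrywise. The map $x\mapsto x_{\rm diag}$ is the conditional expectation onto a block diagonal subalgebra, hence a contraction. Both inequalities therefore pass to the limit. \fin

\begin{remark}\label{RemSharp}
Let $\Hil=\C$ and $u_j=j$ for $j\in\mathbf Z$. Then $RC_p=L_p$ and $\RS$ has symbol $\mathrm{sgn}(j-k)$. Its norm on $S_p$ is known to be of order $\max\{p,p'\}$ \cite{GK}, so the order of $K_p$ is optimal in \eqref{RS1}. The same is true in \eqref{RS2}, as one sees by applying that inequality to $\RS x$, which has zero diagonal and satisfies $\RS(\RS x)=x-x_{\rm diag}$.
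\end{remark}

\section{\bf \large An application to Schur multipliers}

We finish with Corollary B. The deduction is the one in \cite{GPPR}, with \eqref{EqBoth} as input.

\demB By density and compression of $\Lambda$, we may assume that $\Gamma$ is finite and $\Hil=\C^d$. If $u_j'=-u_j$ and $w_j'=-w_j$, let $\RS^u$ and $\RS^w$ be the transforms associated with $(u_j)$ and $(w_j)$. Then
$$S_M=\sum_{m,m'}\Lambda_{mm'}(\RS_m^u)^*\,\RS_{m'}^w.$$
Since $\Lambda$ acts contractively on $RC_p$, \eqref{EqBoth} bounds this map by $K_p^2$ on $L_p(\M\otimes M_n)$ for every $\M$. In general, attach the vectors $(u_j,w_j)$ to one copy of $\Gamma$ and $(-u_j',-w_j')$ to a second copy. Then $M$ is a corner of a symbol of the previous form on the disjoint union of the two copies. \fin

\end{document}
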